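\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\dist}{\mathrm{dist}}
\setlist{nosep,leftmargin=1.8em}

\title{Does a Coarser Test Explore Less? Sharp Run Lengths and Depths\\ for Read--Write Interfaces at Every Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random test of code with $m$ binary variables checks local laws of reading and writing at the ends of geometric runs of mean $\ell$, and may add chains of $d$ writes of its own. A pass should certify that the code is within distance $\epsilon$ of a record with hidden data. For the worst start distribution, $\epsilon=m^{-\beta}$ and $d\le cm$ with $c<1/2$, Guo, Ren, Yang, Sun and Yang showed that a polynomial budget needs, and is met by, $\ell=\Omega(m)$. They left open larger thresholds and depths close to $m/2$.

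We find the critical mean at every threshold, from polynomially small to any constant below $1$. For depths up to a suitable linear bound it is $\Theta(m\log(2/\epsilon)/\log m)$, and law checks attain it. At a fixed threshold it is therefore $\Theta(m/\log m)$, where earlier bounds did not exclude a constant. The reason is that an interface can agree with a record to linear depth around every start state and still be at distance close to $1$ from all records.

We also treat depths $d=(1-\eta)m/2$, when records may have added states and $\epsilon m/\log m\to\infty$. The critical mean is $\Theta(m\log(\eta^2/\epsilon)/\log m)$ for $\eta\ge C_0\sqrt\epsilon$, and no runs are needed for $\eta\le\sqrt\epsilon/12$. So the least depth without runs is $m/2-\Theta(m\sqrt\epsilon)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A common way to test stateful code is to apply random operations and check algebraic laws at the states they reach. For code that exposes $m$ binary variables through reads and writes, five laws single out the \emph{records}, which store $m$ independent bits beside data that they never reveal or change. A test sees the laws at some states only. So the value of a pass depends on how far the test has moved from its start states.

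Guo, Ren, Yang, Sun and Yang~\cite{guo} made this quantitative. They measure exploration by the mean $\ell$ of the random runs that produce the samples, and by the depth $d$ of the tester's own writes. Their theorem on the worst start distribution concerns the thresholds $\epsilon=m^{-\beta}$, $0<\beta\le1$, and depths $d\le cm$ with $c<1/2$. There, polynomially many samples and writes can certify distance below $\epsilon$ exactly when $\ell=\Omega(m)$.

They leave three questions about this theorem. For $1/(32m)\le\epsilon\le(\log m)^{-C}$ with $C>1$, they prove that a mean of order $m\log(1/\epsilon)/\log m$ is necessary, with no matching upper bound. At a fixed threshold they have no lower bound on the mean, and they ask whether a quantity $a_d$ tends to $0$, which would let law checks certify after runs of constant mean. Finally, they ask which means are needed when $d=(1/2+o(1))m$.

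We answer the first two questions, and the third for records with added states, outside a window of constant relative width. The critical mean is $\Theta(m\log(2/\epsilon)/\log m)$ at every threshold (Theorem~\ref{thm:threshold}). So relaxing the threshold from $1/m$ to $0.99$ saves only a factor $\log m$. The quantity $a_d$ equals $1$ for every $d$ (Theorem~\ref{thm:exact}). Near $m/2$, the mean is governed by the ratio of $1-2d/m$ to $\sqrt\epsilon$ (Theorem~\ref{thm:depth}). Table~\ref{tab} compares the bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
& Guo et al.~\cite{guo} & this paper\\
\midrule
mean, $1/m\le\epsilon\le(\log m)^{-C}$ & $\Omega(m\log(1/\epsilon)/\log m)$ and $O(m)$ & $\Theta(m\log(1/\epsilon)/\log m)$\\
mean, larger $\epsilon=o(1)$ & $O(m)$ & $\Theta(m\log(1/\epsilon)/\log m)$\\
mean, fixed $\epsilon<1$ & $O(m)$ & $\Theta(m/\log m)$\\
depth with no runs, $\epsilon=m^{-\beta}$, $\beta<1$ & $(1/2+o(1))m$ & $m/2-\Theta(m^{1-\beta/2})$\\
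\bottomrule
\end{tabular}
\caption{Exploration needed for a polynomial budget. The first two rows allow $d\le cm$ for any fixed $c<1/2$, and the third for some $c=c(\epsilon)>0$. The last row is for records with added states.}\label{tab}
\end{table}

\subsection{Related work}

\paragraph{Read--write interfaces.} The model is that of~\cite{guo}, and several of our tools adapt theirs. These are the replacement of the writes to one variable along a path, the use of the heaviest fibers of a word as cubes, and the use of many copies and random labels to keep a tester from aiming. Their hard instance twists one hidden bit for each group of variables, and its distance bound falls as the groups grow. Ours rests on expansion and keeps a constant distance.

\paragraph{Stability.} Our question is a relative of the stability of commutation relations, studied for permutations in~\cite{becker} and for unitary representations of $\F_2^m$ in~\cite{cvy}. There the measure is invariant. Here it is not, and this is what allows relations that hold on large balls to coexist with distance close to $1$.

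\paragraph{Random labelings and amplification.} Labeling the edges of graphs of large girth at random, so that long paths do not cancel, goes back to Gromov~\cite{gromov}; see also~\cite{osajda}. We label a product of linearly many such graphs by the generators of $\F_2^n$. To raise the distance we use derandomized products of operators along expander walks~\cite{rv,jmrw}.

\paragraph{Random partitions.} Our upper bound uses correlated sampling~\cite{kt} in the form of exponential clocks~\cite{bns,mpx}. The rates of the clocks come from the posterior of a Gaussian observation, the decomposition of a measure that underlies stochastic localization~\cite{am}.

\section{Interfaces, runs and testers}\label{sec:model}

We recall the definitions of~\cite{guo}. Logarithms are natural, $e_i$ is a unit vector, and binary vectors are added modulo $2$.

\paragraph{Interfaces and laws.} An \emph{interface} on a finite set $S$ has \emph{readers} $r_i\colon S\to\{0,1\}$ and \emph{setters} $T_{i,a}\colon S\to S$, for $i\in[m]$ and $a\in\{0,1\}$. The \emph{label} of $x$ is $r(x)=(r_i(x))_i$, and the \emph{flip} of $i$ is $F_ix=T_{i,1-r_i(x)}x$. The interface is \emph{composable}, or a record, if $S$ can be identified with $\{0,1\}^m\times\Xi$ so that $r_i$ reads coordinate $i$ and $T_{i,a}$ sets it to $a$. The sets $\{0,1\}^m\times\{z\}$ are its \emph{cubes}. The \emph{laws} at $x$ are, for $i\ne j$,
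\begin{gather*}
r_i(T_{i,a}x)=a,\qquad r_j(T_{i,a}x)=r_j(x),\qquad T_{i,r_i(x)}x=x,\\
T_{i,a}T_{i,b}x=T_{i,a}x,\qquad T_{i,a}T_{j,b}x=T_{j,b}T_{i,a}x.
\end{gather*}
Let $\cN$ be the set of states at which one of them fails. It is empty in a record.

\paragraph{Runs.} An \emph{edit} applies a uniformly random setter, and $P$ is its transition kernel. A \emph{run} draws a state from a \emph{start distribution} $\nu$ and makes $L$ edits, where $\Pr(L\ge s)=(\ell/(1+\ell))^s$. Equivalently, edits arrive at rate $1$ until an exponential time of mean $\ell$. The end of the run is a \emph{sample}, with law $\mu_\ell$. We put $\mu_0=\nu$ and $\gamma_\ell=\mu_\ell(\cN)$. Summing the geometric series shows that $\mu_\ell P\le(1+1/\ell)\mu_\ell$, and that a run makes $\ell\gamma_\ell$ edits at states of $\cN$ in expectation.

\paragraph{Distances.} The \emph{disagreement} of a record $(\tilde r,\tilde T)$ with the interface under $\mu$ is the largest of the probabilities $\mu\{r_i\ne\tilde r_i\}$ and $\mu\{T_{i,a}\ne\tilde T_{i,a}\}$. Its minimum over records on $S$ is $D_\mu$, defined when $2^m$ divides $|S|$. Its infimum over records on finite supersets of $S$ is $D^\infty_\mu\le D_\mu$. The subscript $\ell$ stands for $\mu_\ell$.

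\paragraph{Testers and budgets.} A tester draws samples, calls readers and setters on the states it holds, and compares these states for equality. It has no other access to them. A held state has depth $j$ if a shortest chain of the tester's setter calls from a sample to it has length $j$. The tester has \emph{depth} $d$ if it calls setters only on states of depth below $d$. A \emph{law check} evaluates all laws at one state, with $O(m^2)$ calls and depth $2$.

A tester \emph{certifies} at $\epsilon$ if, for every start distribution, it accepts each record and rejects each interface at distance at least $\epsilon$ under $\mu_\ell$, with probability at least $2/3$ in both cases. Let $\epsilon$, $d\ge2$ and $\ell\ge0$ depend on $m$. A \emph{polynomial budget} exists if, for all large $m$, some tester of depth $d$ certifies at $\epsilon$ and uses $m^{O(1)}$ samples and setter calls in expectation on every record.

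We use one theorem of~\cite[Theorem~2(b)]{guo}: if $m\ge2$, $\ell\ge\alpha m$ and $2^m$ divides $|S|$, then
\begin{equation}\label{eq:source}
D_\ell\le4\alpha(2\eu)^{2/\alpha}m^{1+2/\alpha}\gamma_\ell.
\end{equation}

\section{Every threshold}\label{sec:threshold}

\begin{theorem}[Every threshold]\label{thm:threshold}
For every $\epsilon^*<1$ there is $c>0$, and for every $c<1/2$ there is $\epsilon^*>0$, such that the following holds. Let $m^{-O(1)}\le\epsilon\le\epsilon^*$ and $2\le d\le cm$, and put
\[
\ell^*=\frac{m\log(2/\epsilon)}{\log m}.
\]
For both distances, a polynomial budget exists if and only if $\ell=\Omega(\ell^*)$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Necessity.} If $\ell=o(\ell^*)$, every tester of depth $d$ that certifies at $\epsilon$ uses $m^{\omega(1)}$ samples and setter calls in expectation on some record and start distribution. This holds even if it is told the lengths of the runs.
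\item \emph{Sufficiency.} If $\ell=\Omega(\ell^*)$, both distances are at most $\epsilon/2+m^{O(1)}\gamma_\ell$. So law checks at polynomially many samples certify. This part holds for all $m^{-O(1)}\le\epsilon\le1$.
\end{enumerate}
\end{theorem}

A state is \emph{locally exact to depth $d$} if all words of at most $d$ setters lead from it to the labels that a record predicts, and words with the same predicted label lead to the same state. As in~\cite{guo}, let $a_d$ be the supremum of $D^\infty_\nu$ over all $m$, all interfaces and all $\nu$ supported on such states.

\begin{theorem}[Locally exact and far]\label{thm:exact}
For every $\epsilon<1$ there is $c>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For all large $m$, some interface has $D^\infty_\nu\ge\epsilon$ for a distribution $\nu$ on states that are locally exact to depth $cm$. Hence $a_d=1$ for every $d$.
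\item If $\ell=o(m/\log m)$, every tester of depth at most $cm$ that certifies either distance at $\epsilon$ uses $m^{\omega(1)}$ samples in expectation on some record and start distribution. This holds with free setter calls and known run lengths.
\end{enumerate}
\end{theorem}

\paragraph{Why the necessity holds.} The proof uses one property of records: a cube has only $2^m$ states. We build flips that commute on large balls, while all sets of $2^m$ states have a large boundary (Appendices~\ref{app:glue}--\ref{app:amplify}).
\begin{itemize}
\item \emph{Trees expand.} Take a product of $N=\Theta(m)$ cubic graphs of enormous girth. A partition into small sets cuts a third of its edges. Assign a random variable to each edge of each factor, so that a constant fraction of the flips move along the product.
\item \emph{A gap allows gluing.} Attach a Hamming ball of radius $N/4$ to each vertex, and glue two balls only if their centers are at distance at most $N$. Centers at distance between $N$ and $2N$ differ in more than $N/2$ variables. So the gluing is transitive, and each ball stays exact.
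\item \emph{Majorities trade distance for noise.} Replacing each variable by a majority of $k$ variables divides the distance by $k$. In return, the instance survives noise that leaves a correlation of order $k^{-1/2}$. With $k$ of order $1/\epsilon$, a run needs order $m\log(1/\epsilon)$ edits to go further, and polynomially many runs have length $O((1+\ell)\log m)$.
\item \emph{Products raise the distance.} Let each variable act on $w$ independent instances, at positions that form a walk in an expander. Then almost every flip leaves its cube, and the number of variables grows only by a constant factor.
\end{itemize}

\paragraph{Why law checks suffice.} Editing for time $m\log(1/\rho)$ leaves a fraction $\rho$ of the variables unwritten, and multiplies the failure rate by at most $\rho^{-m/\ell}$. For $\rho=\epsilon^{O(1)}$ this factor is polynomial once $\ell=\Omega(\ell^*)$. The fibers of such a word are subcubes, but they give up the unwritten variables, and the distance is a maximum over the variables. So we take $O(1/\epsilon)$ words with disjoint unwritten sets, and let a stable function of the label choose among them (Appendix~\ref{app:pack}).

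\section{Depths near half the dimension}\label{sec:depth}

\begin{theorem}[Every depth]\label{thm:depth}
There is an absolute constant $C_0\ge12$ such that the following holds for $D^\infty$. Let $\epsilon\le1$, $\epsilon m/\log m\to\infty$ and $d\ge2$, and put $\eta=1-2d/m$.
\begin{enumerate}[label=(\alph*)]
\item If $\eta\ge C_0\sqrt\epsilon$, a polynomial budget exists if and only if
\[
\ell=\Omega\Big(\frac{m\log(\eta^2/\epsilon)}{\log m}\Big).
\]
The necessity holds in the form of Theorem~\ref{thm:threshold}(a), for both distances.
\item If $\eta\le\sqrt\epsilon/12$, a polynomial budget exists at every mean $\ell\ge0$.
\end{enumerate}
In particular, at $\ell=0$ the least depth with a polynomial budget is $m/2-\Theta(m\sqrt\epsilon)$.
\end{theorem}

\paragraph{Why the square root appears.} The tester flips a random set of variables and checks the laws along the way. Together with a run, this produces a label that has some correlation $\rho$ with the first one. The fibers of such noise lose a fraction $\rho$ of the flips. A second step lowers the loss to $O(\rho^2)$, which matches the majority instance (Appendix~\ref{app:race}).

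Observe each label, written with signs, as $\theta b+g$, where $\theta$ has order $\rho$ and one Gaussian vector $g$ serves all states. Let each state draw a \emph{center} from the posterior of its observation, by correlated sampling. A flip moves the observation by $2\theta$, and so it moves the logarithms of the posterior weights by only $O(\theta^2)$. Hence most states share their center with all their flips. Because $g$ is shared, two states with the same label and the same center must be equal.

\section{Discussion}\label{sec:discussion}

\paragraph{The two distances differ near $m/2$.} Theorem~\ref{thm:depth}(b) is false for $D$. For $d<m/2$, take two copies of the Hamming ball of radius $d$ about $0$, with coordinate setters inside each, and pad them to $2^m$ states. Let $\nu$ be uniform on the two centers. At $\ell=0$, a tester of depth $d$ sees a record with two cubes. But a record on these states has only one state of label $0$, so $D_\nu\ge1/2$. On the other hand, Theorem~\ref{thm:threshold}(b) extends Theorem~\ref{thm:depth}(a) to $D$ whenever $\eta^2\ge\epsilon^{1-\kappa}$ for a fixed $\kappa>0$.

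\paragraph{Scope.} The lower bounds use start distributions of very large support. So they are consistent with the positive results of~\cite{guo} for one start state and for small supports.

\paragraph{Open problems.} We do not locate the transition inside the window $\sqrt\epsilon/12<\eta<C_0\sqrt\epsilon$. There Appendix~\ref{app:race} shows only that $\ell=\Omega(m/\log m)$ suffices. Near depth $m/2$, we also leave open the thresholds $\epsilon=O(\log m/m)$, and the critical mean for $D$ when $\eta\le\epsilon^{1/2-o(1)}$.

\appendix

\section{Paths of flips}\label{app:paths}

At a state $x\notin\cN$, the laws give
\begin{equation}\label{eq:flips}
r(F_ix)=r(x)+e_i,\qquad F_iF_ix=x,\qquad F_iF_jx=F_jF_ix.
\end{equation}
A \emph{history} is a finite set of times, and a \emph{schedule} assigns a history to each variable. Its \emph{path} from $x$ applies $F_i$ at the times of the history of $i$, with ties broken by index. The path is \emph{clean} if all its states, including both ends, lie outside $\cN$. It is \emph{sound} if each step $x'\to F_jx'$ adds $e_j$ to the label and satisfies $F_jF_jx'=x'$. Clean paths are sound. Two sound paths with the same schedule and the same end have the same start, since the steps can be undone.

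\begin{lemma}[Changing one history]\label{lem:history}
Let a clean path lead from $x$ to $y$. Replace the history of $i$ by another one, let $a\in\{0,1\}$, and let $b$ be the parity of $a$ plus the sizes of the two histories. Then the new path from $F_i^ax$ is sound and ends at $F_i^by$.
\end{lemma}

\begin{proof}
Run both schedules together. We claim that when the old path is at $x'$, the new one is at $F_i^sx'$, where $s$ is the parity of $a$ plus the number of flips of $i$ made so far in both schedules. A flip of $i$ in either schedule toggles $s$, as $F_iF_ix'=x'$. A common flip of $j\ne i$ keeps $s$, as $F_jF_ix'=F_iF_jx'$. This proves the claim and gives the end.

A new step of $i$ moves between $x'$ and $F_ix'$, so it is sound by~\eqref{eq:flips}. A new step of $j\ne i$ moves from $F_i^sx'$ to $F_i^sx''$, where $x''=F_jx'$. By~\eqref{eq:flips} at $x'$ and $x''$, it adds $e_j$ to the label, and $F_jF_i^sx''=F_i^sF_jx''=F_i^sx'$.
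\end{proof}

\begin{lemma}[Further edits]\label{lem:edits}
Let $\ell>0$, and apply edits at rate $1$ to $x\sim\mu_\ell$ for time $t$. The final state has law at most $\eu^{t/\ell}\mu_\ell$. Some edit is made at a state of $\cN$ with probability at most $t\eu^{t/\ell}\gamma_\ell$. Until this happens, the state follows a schedule, independent of $x$, in which the variables flip independently at rate $1/(2m)$.
\end{lemma}

\begin{proof}
The law at time $s$ is $\mu_\ell\eu^{s(P-1)}\le\eu^{s/\ell}\mu_\ell$. Integrating over $s\le t$ bounds the expected number of edits at states of $\cN$. An edit chooses a uniform variable and, by a fair coin, flips it or writes its current value. Outside $\cN$, the latter keeps the state.
\end{proof}

\section{Sufficiency with added states}\label{app:race}

\begin{proposition}[Quadratic boundary]\label{prop:race}
Let $\mu$ be a probability measure on $S$ and $0<\rho\le1/2$. Draw a schedule with independent histories, each of odd size with probability $(1-\rho)/2$. Let $\gamma_*$ be the probability that its path from an independent $x\sim\mu$ is not clean. Then
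\[
D^\infty_\mu\le9\rho^2+(m+2)\gamma_*.
\]
\end{proposition}

\begin{proof}
\emph{Observations.} Let $g$ be a standard Gaussian vector in $\R^m$, with density $\varphi$. Choose $\theta$ with $\Pr(|g_1|<\theta)=\rho$. This probability is concave in $\theta$ and exceeds $1/2$ at $3/4$, so $\theta\le3\rho/2$. Put $b(x)=2r(x)-\one\in\{\pm1\}^m$ and $z_x=\theta b(x)+g$. For $x\sim\mu$, the pair $(x,z_x)$ has density $f(x,z)=\mu(x)\varphi(z-\theta b(x))$.

For each variable, draw one even and one odd history, independently, from the two conditional laws. A pair $(x,z)\in S\times\R^m$ selects the odd history of $i$ if the sign of $z_i$ differs from $b_i(x)$, and the even one otherwise. Let $G(x,z)$ be the end of the resulting path from $x$, and call the pair clean or sound if this path is. For $x\sim\mu$, the schedule selected by $(x,z_x)$ is independent of $x$ and has the law in the statement. So we can fix the $2m$ histories such that the pairs that are not clean have $f$-mass at most $\gamma_*$.

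Let $z'$ differ from $z$ at most in coordinate $i$, and let $s\in\{0,1\}$ indicate whether the sign of this coordinate changes. If $(x,z)$ is clean, Lemma~\ref{lem:history} shows that $(F_ix,z')$ is sound and that
\begin{equation}\label{eq:move}
G(x,z')=G(F_ix,z')=F_i^sG(x,z).
\end{equation}

\emph{Centers.} Give each $o$ in the support of $\mu$ an independent exponential variable $E_o$ of mean $1$. Say that $o$ \emph{competes} for a state $x\in S$ if $G(o,z_x)=G(x,z_x)$. If $(x,z_x)$ is sound and $x$ has a competitor, its \emph{center} is the competitor that minimizes $E_o/f(o,z_x)$. States with the same center form a part, and the states without a center are singletons.

Each part has distinct labels. Indeed, let $x_1$ and $x_2$ have the same label and the same center $o$. Then $z_{x_1}=z_{x_2}=z$, so both select the same schedule. Their paths are sound and end at $G(o,z)$, so $x_1=x_2$.

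Place each part in a cube of its own, at its labels, and fill the cubes with added states. The resulting record agrees with all readers and setters at each $x\notin\cN$ whose flips all lie in the part of $x$. It remains to show that these states have large expected mass.

\emph{A lead survives every flip.} For $y\notin\cN$ and $z\in\R^m$, let $\cC(y,z)$ be the set of $o$ with $(o,z)$ clean and $G(o,z)=y$. Let $\cB(y,z)$ be the set of $o$ with $(o,z)$ not clean and $G(o,z')=F_i^sy$ for some $i$, $z'$ and $s$ as above. Let $p(y,z)$ and $q(y,z)$ be the sums of $f(o,z)$ over these two sets. The value $G(o,z')$ depends only on the signs of $z'$, and it determines $y=F_i^sG(o,z')$. So for given $(o,z)$, at most $m+1$ states $y$ have $o\in\cB(y,z)$. Hence
\begin{equation}\label{eq:pq}
\sum_{y\notin\cN}\int p(y,z)\,dz\ge1-\gamma_*,\qquad\sum_{y\notin\cN}\int q(y,z)\,dz\le(m+1)\gamma_*.
\end{equation}

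Let $(x,z)$ be clean, with $z=z_x$ and $y=G(x,z)$, and put $\Lambda=\eu^{4\theta^2}$. Say that $o\in\cC(y,z)$ \emph{leads} if $\Lambda E_o/f(o,z)<E_{o'}/f(o',z)$ for all other $o'\in\cC(y,z)\cup\cB(y,z)$. A leader is the center of $x$, as all competitors for $x$ lie in this union.

It is also the center of $F_ix$, whose observation is $z'=z-2\theta b_i(x)e_i$. By~\eqref{eq:move}, $(F_ix,z')$ is sound, $o$ competes for $F_ix$, and every competitor $o'$ has $G(o',z')=F_i^sy$. If $(o',z)$ is clean, then $F_i^sG(o',z)=F_i^sy$, so $o'\in\cC(y,z)$ by~\eqref{eq:flips}. Otherwise $o'\in\cB(y,z)$. Finally, $f(o',z')/f(o',z)$ equals $\eu^{\pm2\theta^2}$ times a factor that does not depend on $o'$. So $o$ still attains the minimum at $z'$.

\emph{A leader usually exists.} Given $(y,z)$, the element $o$ leads with probability
\[
\frac{f(o,z)}{f(o,z)+\Lambda(p+q-f(o,z))}\ge\frac{f(o,z)}{\Lambda(p+q)},
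\]
and these events are disjoint. For $x\sim\mu$, the pair $(y,z)$ has density $p$ on the event that $(x,z_x)$ is clean. So by~\eqref{eq:pq}, the probability that $(x,z_x)$ is clean and has a leader is at least
\[
\sum_{y\notin\cN}\int\frac{p^2}{\Lambda(p+q)}\,dz\ge\frac1\Lambda\sum_{y\notin\cN}\int(p-q)\,dz\ge1-4\theta^2-(m+2)\gamma_*.
\]
Some values of $g$ and $(E_o)$ attain this bound, and $4\theta^2\le9\rho^2$.
\end{proof}

\paragraph{Probes.} Put $\rho=\sqrt\epsilon/6$, and let $\rho\le\rho_1\le1$. A \emph{probe} selects each variable independently with probability $(1-\rho_1)/2$ and flips the selected variables in order. Let $\gamma'\ge\gamma_\ell$ be the probability that its path from a sample is not clean.

Apply Proposition~\ref{prop:race} to the schedule of Lemma~\ref{lem:edits} for time $t=m\log(\rho_1/\rho)$, followed by a probe. Each history is odd with probability $(1-\eu^{-t/m}\rho_1)/2=(1-\rho)/2$. By Lemma~\ref{lem:edits}, $\gamma_*\le\eu^{t/\ell}(t\gamma_\ell+\gamma')$. So
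\begin{equation}\label{eq:probe}
D^\infty_\ell\le\epsilon/4+(m+2)(t+1)\eu^{t/\ell}\gamma'.
\end{equation}
If $t=0$, this holds for every $\ell\ge0$ with $\eu^{t/\ell}$ read as $1$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b) for $D^\infty$]
Take $\rho_1=1$, so $\gamma'=\gamma_\ell$ and $t\le3m\log(2/\epsilon)$. If $\ell\ge\alpha\ell^*$, then $\eu^{t/\ell}\le m^{3/\alpha}$, and~\eqref{eq:probe} gives the bound. An interface at distance at least $\epsilon$ thus has $\gamma_\ell\ge m^{-O(1)}$, while a record passes every law check.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm:depth}]
Take $\rho_1=\min\{1,\max\{2\eta,\rho\}\}$. One round draws a sample and a probe. It accepts if the probe selects more than $d-2$ variables. Otherwise it follows the probe and checks the laws at each state of its path. A round has depth at most $d$, makes $O(m^3)$ calls and accepts every record.

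If $\rho_1=1$, no variable is selected. Otherwise $d-2$ exceeds the expected number of selected variables by $(\rho_1-\eta)m/2-2\ge\rho m/4-2$. By Hoeffding's inequality, the first step then ends the round with probability $\eu^{-\Omega(\epsilon m)}=m^{-\omega(1)}$. So a round rejects with probability at least $\gamma'-m^{-\omega(1)}$.

In part (b), $t=0$. Otherwise $t\le m\log(12\eta/\sqrt\epsilon)$, which in part (a) is at most $m\log(\eta^2/\epsilon)$. So $\eu^{t/\ell}$ is polynomial under the stated condition on $\ell$. By~\eqref{eq:probe}, distance at least $\epsilon$ forces $\gamma'\ge m^{-O(1)}$, and polynomially many rounds certify.
\end{proof}

\section{Sufficiency on the same states}\label{app:pack}

\begin{proposition}[Packing by types]\label{prop:pack}
Let $|S|=M2^m$ and $0<\ell\le m$. Let $k\ge2$ be an integer with $q=\lceil2k^6m/\ell\rceil\le m$, and put $t=6m\log k$. Then
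\[
D_\ell\le8/k+\big[\ell+k(k+1)(t+1)\eu^{4m/\ell+1}k^{6m/\ell}\big]\gamma_\ell.
\]
\end{proposition}

\begin{proof}
\emph{Types.} The \emph{residue} of a label is the number of its ones among the first $q$ variables, modulo $k^2$. For the residue $s\in\{0,\dots,k^2-1\}$, the \emph{type} is $\lfloor s/k\rfloor$. We claim that, for every set $H$ of residues,
\begin{equation}\label{eq:residue}
\mu_\ell\{\text{the residue of }r(x)\text{ lies in }H\}\le2|H|/k^2+1/k+\ell\gamma_\ell.
\end{equation}
Except with probability $\ell\gamma_\ell$, a run makes no edit at a state of $\cN$, and it ends at the label that a record predicts. It lasts for a time $\tau\ge\ell/k$ except with probability $1/k$. Given such a $\tau$ and the start label, the predicted bits change independently, each with probability $\sigma=(1-\eu^{-\tau/m})/2\ge\ell/(4km)$. So each nontrivial Fourier coefficient of the predicted residue has modulus at most
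\[
\big(1-4\sigma(1-\sigma)\sin^2(\pi/k^2)\big)^{q/2}\le\eu^{-4\sigma q/k^4}\le\eu^{-2k}\le k^{-2}.
\]
Each residue therefore has probability at most $2/k^2$, which gives~\eqref{eq:residue}.

\emph{One word for each type.} Let $W$ be the word of the edits made at rate $1$ in time $t$. Its set $R(W)$ of unwritten variables contains each variable independently with probability $k^{-6}$. Let $\mathrm{fail}(W)$ be the $\mu_\ell$-mass of the states whose path under $W$ meets $\cN$. By Lemma~\ref{lem:edits}, its mean is at most $\gamma_*=(t+1)k^{6m/\ell}\gamma_\ell$.

Draw disjoint sets $R_0,\dots,R_{k-1}$ by putting each variable outside $[q]$ into $R_j$ with probability $k^{-6}$, for each $j$. Each $R_j$ has the law of $R(W)$ conditioned on missing $[q]$, an event of probability at least $\eu^{-2q/k^6}\ge\eu^{-4m/\ell-1}$. So we can fix these sets with
\[
\sum\nolimits_j\E[\mathrm{fail}(W)\mid R(W)=R_j]\le k\eu^{4m/\ell+1}\gamma_*.
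\]
Given $R(W)=R_j$, the last values that $W$ writes outside $R_j$ are uniform. So the number $n(W)$ of states that read these values has mean $n_j=M2^{|R_j|}$. By Markov's inequality, $n(W)\le(1+1/k)n_j$ with probability at least $1/(k+1)$. Hence there are words $W_j$ with
\begin{equation}\label{eq:words}
R(W_j)=R_j,\qquad n(W_j)\le(1+1/k)n_j,\qquad\sum\nolimits_j\mathrm{fail}(W_j)\le k(k+1)\eu^{4m/\ell+1}\gamma_*.
\end{equation}

\emph{Fibers.} To a state $x$ of type $j$, attach the schedule of flips that $W_j$ performs on the label $r(x)$ in a record. Group the states of type $j$ whose paths are sound into \emph{fibers}, by the ends of these paths. There are at most $n(W_j)$ fibers. The labels in one fiber agree on $R_j$. They are distinct, as equal labels give equal schedules.

A \emph{slot} of type $j$ is one of the $M$ cubes together with a vector of values on $R_j$, so there are $n_j$ slots. Give distinct slots to the $n_j$ fibers of type $j$ with the largest mass, or to all of them if there are fewer. By~\eqref{eq:words}, the other fibers carry at most a fraction $1/k$ of the mass of this type. Place each state $x$ of a chosen fiber in the cube of its slot, at the label that equals the slot's vector on $R_j$ and $r(x)$ elsewhere. This keeps the type, since $R_j$ misses $[q]$. So no two states receive the same position. Placing the remaining states arbitrarily defines a record on $S$.

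\emph{Disagreement.} Fix $i$, and let $x$ have type $j$. Suppose that the path of $x$ under $W_j$ avoids $\cN$, that its fiber has a slot, that $i\notin R_j$, and that its residue is not $0$ or $-1$ modulo $k$. Then the path of its schedule is clean, and $F_ix$ has type $j$. The schedule of $F_ix$ differs from that of $x$ only in the history of $i$, which has the opposite parity. By Lemma~\ref{lem:history}, $F_ix$ lies in the fiber of $x$. So the record agrees with $r_i$, $T_{i,0}$ and $T_{i,1}$ at $x$.

The last two conditions exclude at most $3k$ residues, as $i$ lies in at most one $R_j$. Adding~\eqref{eq:residue}, \eqref{eq:words} and the loss $1/k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b) for $D$]
Let $\ell\ge\alpha\ell^*$. If $\ell>m$ or $\epsilon\le m^{-1/20}$, then $\ell=\Omega(m)$ and~\eqref{eq:source} applies. Otherwise take $k=\lceil16/\epsilon\rceil\le(2/\epsilon)^5$. Then $q=O(m^{3/10}\log m)\le m$ for large $m$. Also $k^{6m/\ell}\le m^{30/\alpha}$ and $\eu^{4m/\ell}\le m^{6/\alpha}$, so Proposition~\ref{prop:pack} gives the bound.
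\end{proof}

\section{The glued product}\label{app:glue}

\subsection{Colors}

Let $\delta>0$ be a small absolute constant, fixed below. Let $n\le m$ be large, and put $N=\lfloor\delta n\rfloor\ge\delta n/2$ and $p=\delta/20$. Take a finite cubic graph $\Gamma$ of girth above $1000^m$; such graphs exist for every girth~\cite{es}. Let $Y$ be the Cartesian product of $N$ copies of $\Gamma$. It is $3N$-regular, and a ball of radius $2N$ in it has at most $\binom{3N}{N}3^{2N}\le72^N$ vertices.

Give each edge of each factor a \emph{color} in $[n]$. The edges of $Y$ inherit these colors. If $\dist(y,y')\le2N$, let $E(y,y')$ be the set of factor edges on the unique geodesics between the coordinates of $y$ and $y'$. Let $\partial(y,y')\in\F_2^n$ be the sum of $e_j$ over their colors $j$, with multiplicity. If $y'$ is within distance $N$ of both $y$ and $y''$, then
\begin{equation}\label{eq:additive}
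\partial(y,y'')=\partial(y,y')+\partial(y',y''),
\end{equation}
because a closed walk shorter than the girth uses each edge an even number of times.

The number of \emph{repeats} of a set of edges is its size minus its number of colors. Call $y$ \emph{good} if each of the following sets has at most $N/100$ repeats: the sets $E(y,y')$, and the set of the $9N$ factor edges on paths of length two from the coordinates of $y$.

Color independently and uniformly. When at most $9N$ edges are revealed in order, each repeats an earlier color with probability at most $9\delta$. So $y$ fails to be good with probability at most $(72^N+1)2^{9N}(9\delta)^{N/100}$. Fix $\delta$ so that this is at most $\eu^{-N}$, and fix a coloring in which at most this fraction of $Y$ is not good.

An edge of $Y$ is \emph{private} if no other edge at either of its ends has its color. In a set with at most $N/100$ repeats, at most $N/50$ edges share their color with another. So every good $y$ has two properties.
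\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item If $N<\dist(y,y')\le2N$, then $|\partial(y,y')|>N/2$.
\item At least $2.98N$ of the edges at $y$ are private.
\end{enumerate}

\subsection{Gluing}

Let $k$ be odd, and split $[nk]$ into \emph{blocks} $B_1,\dots,B_n$ of size $k$. For $u\in\F_2^{nk}$, let $\Maj(u)\in\F_2^n$ list the majorities of the blocks. A pair $(y,u)$ is \emph{admissible} if $y$ is good and $|\Maj(u)|\le N/4$. For admissible pairs, write $(y,u)\sim(y',u')$ if
\[
\dist(y,y')\le N\qquad\text{and}\qquad u+u'=\sum\nolimits_j\partial(y,y')_j\,\one_{B_j}.
\]

\begin{lemma}[Gluing]\label{lem:glue}
This is an equivalence relation. On its set $Z_k$ of classes there are maps $\phi_i$, $i\in[nk]$, with $\phi_i[y,u]=[y,u+e_i]$ whenever both pairs are admissible.
\end{lemma}

\begin{proof}
Only transitivity needs an argument. Let $(y,u)\sim(y',u')\sim(y'',u'')$. By~\eqref{eq:additive}, $u+u''$ is the sum of the vectors $\one_{B_j}$ over the support of $\partial(y,y'')$. Complementing a block changes its majority, so $|\partial(y,y'')|=|\Maj(u)+\Maj(u'')|\le N/2$. By (G1), $\dist(y,y'')\le N$.

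Two equivalent pairs stay equivalent when $e_i$ is added to both, provided they stay admissible. So the formula defines $\phi_i$ consistently on the classes to which it applies. Let $\phi_i$ fix the other classes.
\end{proof}

Each class involves at most $72^N$ vertices $y$. If $yy'$ is an edge of color $j$, then
\begin{equation}\label{eq:edge}
[y,u+\one_{B_j}]=[y',u]
\end{equation}
whenever both pairs are admissible.

\subsection{From hidden maps to testers}

Suppose we are given a finite set $Z$, maps $\phi_1,\dots,\phi_m$ on it, and a start distribution for $(v,z)\in\F_2^m\times Z$. Take the states $(v,z,\pi)$, where the permutation $\pi$ of $[m]$ indexes a \emph{copy} and is uniform and independent at the start. The label is $v$. In the interface $I^-$, the setter $T_{i,a}$ keeps the state if $v_i=a$, and otherwise maps it to $(v+e_i,\phi_{\pi(i)}z,\pi)$. The record $I^+$ is defined in the same way with identity maps. In both, each edit flips its variable by a fair coin, independently of the state.

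In each of our instances, a start value $z$ comes with a family of \emph{safe} vectors $\xi\in\F_2^m$, including $0$, and with values $z(\xi)\in Z$. They satisfy $z(0)=z$, and $\phi_iz(\xi)=z(\xi+e_i)$ whenever $\xi$ and $\xi+e_i$ are safe. The \emph{pattern} of a state reached by a run, or by the tester from the end of this run, is the sum of its label and the start label, with coordinate $i$ moved to $\pi(i)$.

\begin{lemma}[Hiding]\label{lem:hide}
Let $D^\infty_\ell(I^-)\ge\epsilon$ for large $m$. Take a tester that certifies either distance at $\epsilon$, and count its samples, or its samples and setter calls. Suppose that for each fixed $A$ the following holds with probability $1-o(1)$ on $I^+$: up to $m^A$ counted operations, all states visited by the runs or held by the tester have safe patterns. Then the tester makes $m^{\omega(1)}$ counted operations in expectation on $I^+$.
\end{lemma}

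\begin{proof}
Use the same start states, edits and coins on $I^+$ and $I^-$. The first $m^A$ samples lie in distinct copies with probability $1-o(1)$. On this event and the event in the statement, induction shows that a state $(v,z,\pi)$ of pattern $\xi$ on $I^+$ corresponds to $(v,z(\xi),\pi)$ on $I^-$. On both sides, two held states are equal exactly when they have the same copy and label. So the tester sees the same answers.

If its expected count on $I^+$ were at most $m^A/10$, it would accept $I^+$ within $m^A$ operations with probability at least $2/3-1/10$. It would then accept $I^-$ with probability above $1/3$ for large $m$, a contradiction.
\end{proof}

For the distance, the cubes of any candidate record split the states into \emph{pieces} of size at most $2^m$. Say that $i$ is \emph{cut} at $x$ if $F_ix$ lies in another piece than $x$. The setter that performs this flip then disagrees with the candidate at $x$. We will bound averages over all variables within each copy, so we may take $\pi$ to be the identity in these bounds.

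\section{The majority instance}\label{app:majority}

Let $k$ be odd, $n=\lfloor m/k\rfloor$ and $Z=Z_k$. The variables beyond $nk$ act as the identity, and we ignore their coordinates when we add a pattern to $u$. In the start distribution, the label is uniform, and independently $z=[y,u_0]$ is drawn as follows. The vertex $y$ is uniform. Each block is \emph{loud} independently with probability $p$. A loud block of $u_0$ gets a uniform weight in $\{0,\dots,(k-1)/2\}$ and a uniform vector of this weight. The other blocks are \emph{quiet} and zero. We then condition on $y$ being good and on at most $N/8$ blocks being loud. Since $pn\le N/10$, this event has probability $1-o(1)$ as $n\to\infty$.

A pattern $\xi$ is safe if $(y,u_0+\xi)$ is admissible, and then $z(\xi)=[y,u_0+\xi]$.

\begin{lemma}[Distance]\label{lem:distance}
Let $n\to\infty$ and $\ell=o(m)$. Then $D^\infty_\ell(I^-)\ge c_1/k$ for large $m$, where $c_1=\delta p/50$.
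\end{lemma}

\begin{proof}
\emph{Samples.} Draw $y$ and $u_0$ without the conditioning, and draw a run of length $L$, with final pattern $\xi$ and final label $v$. Then $v$ is uniform and independent of the rest. Put $u=u_0+\xi$. Let $\mathcal E$ be the event that $y$ is good, at most $N/8$ blocks are loud and $L\le kN/20$. On $\mathcal E$, at most $2L/k\le N/10$ quiet blocks have majority $1$ at any time. So the run has safe patterns and ends at $(v,[y,u])$. Thus $\mu_\ell$ dominates the law of $(v,[y,u])$ restricted to $\mathcal E$. As $kN\ge\delta m/4$, we have $L\le kN/20$ with probability $1-o(1)$.

\emph{A third of the edges change the piece.} Fix a candidate record and a vector $u$ with $|\Maj(u)|\le N/4$. For each factor of $Y$, form a cubic graph on $\F_2^m\times Y$ by joining $(v,y)$ to $(v+\one_{B_j},y')$ for each edge $yy'$ of color $j$ in this direction. It covers $\Gamma$, so its girth exceeds $1000^m$. Partition its vertices by the piece of $(v,[y,u])$, with singletons where $y$ is not good. Each part has at most $2^m72^N$ vertices, so it spans a forest and has fewer edges than vertices. Hence at least a third of the edges join different parts.

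Now also draw a uniform edge $yy'$ at $y$, of color $j$. Call the draw \emph{usable} if $y$ and $y'$ are good, the edge is private, block $j$ is quiet, at most $N/8-1$ blocks are loud and $L\le kN/20$. By (G2), this fails with probability at most $1/150+p+o(1)$. So with probability at least $1/4$, the draw is usable and $(v,[y,u])$ and $(v+\one_{B_j},[y',u])$ lie in different pieces.

\emph{Walking along an edge.} In a usable draw, flip the variables of $B_j$ in uniformly random order. This passes through the states $(v+\zeta,[y,u+\zeta])$ with $\zeta\subseteq B_j$, whose pairs are all admissible. By~\eqref{eq:edge}, it ends at $(v+\one_{B_j},[y',u])$. Exchanging the two ends and reversing the order preserves the law and usability, and by~\eqref{eq:edge} it reverses the sequence of states. So with probability at least $1/8$, the draw is usable and one of the first $(k+1)/2$ flips is cut.

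Fix $j$, a variable $i\in B_j$ and $0\le s\le(k-1)/2$. Given $y$, the edge is private of color $j$ with probability at most $1/(3N)$. Given the first $s$ flips, the next one is $i$ with probability at most $2/k$. The state after $s$ flips arises by replacing the quiet block $j$ of $u_0$ by a uniform vector of weight $s$. This is how a sample arises when block $j$ is loud with weight $s$, an event of probability $2p/(k+1)$, and the replacement lands in $\mathcal E$. These events are disjoint for different $s$. Summing over $s$, $i$ and $j$ gives
\[
\frac18\le\frac1{3N}\cdot\frac2k\cdot\frac{k+1}{2p}\sum_i\mu_\ell\{i\text{ is cut}\}\le\frac2{3Np}\sum_i\mu_\ell\{i\text{ is cut}\}.
\]
After averaging over the copies, the last sum is at most $2m$ times the disagreement. So the disagreement is at least $3Np/(32m)\ge3\delta p/(128k)\ge c_1/k$.
\end{proof}

\begin{lemma}[Noise]\label{lem:noise}
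Put $C_1=2\log(1/p)$, and fix a start pair $(y,u_0)$. Let $\xi$ and $\zeta$ be independent uniform subsets of $[m]$ of sizes $(1-a)m/2$ and $(1-b)m/2$, where $a,b>0$ and $ka^2b^2\ge C_1$. Then $\xi+\zeta$ is safe except with probability $(m+1)^2\eu^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
A binomial variable with $m$ trials and an integer mean equals its mean with probability at least $1/(m+1)$. So, at the cost of a factor $(m+1)^2$, we may assume that all bits of $\xi$ and $\zeta$ are independent. Each bit of the sum is then $1$ with probability $(1-ab)/2$. By Hoeffding's inequality, a quiet block gets majority $1$ with probability at most $\eu^{-ka^2b^2/2}\le p$. As $pn\le N/10$, more than $N/8$ quiet blocks do so with probability $\eu^{-\Omega(n)}$. At most $N/8$ blocks are loud.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm:depth}(a)]
\emph{Parameters.} Put $C_0=48C_1/c_1$. Let $\eta\ge C_0\sqrt\epsilon$ and $\ell=o(m\log(\eta^2/\epsilon)/\log m)$. Then $\epsilon\le c_1$ and $\ell=o(m)$. Let $k$ be the largest odd integer at most $c_1/\epsilon$, so $k\ge c_1/(3\epsilon)$ and $n/\log m\to\infty$. By Lemma~\ref{lem:distance}, $D^\infty_\ell(I^-)\ge\epsilon$. Put
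\[
\rho=\frac{\sqrt{C_1/k}}\eta,\qquad t_0=\frac m4\log\frac1{4\rho}.
\]
We have $4\rho\le\sqrt{C_0\epsilon}/\eta\le(\epsilon/\eta^2)^{1/4}$. So $t_0\ge(m/16)\log(\eta^2/\epsilon)$. Also $t_0\le m\log m$ and $\rho^2m\ge n$.

\emph{Runs.} A run makes more than $t_0$ edits with probability at most $\eu^{-t_0/(1+\ell)}=m^{-\omega(1)}$. Let $\xi$ be the pattern after $s\le t_0$ edits, and put $a=1-2|\xi|/m$. Then $\E a=(1-1/m)^s\ge\eu^{-2t_0/m}=2\sqrt\rho$, and changing one edit changes $a$ by at most $4/m$. By the bounded-difference inequality and $\log x\le x$,
\[
\Pr(a<\rho)\le\Pr(a<\sqrt\rho)\le\exp\big[-\rho m^2/(8t_0)\big]\le\eu^{-2\rho^2m}\le\eu^{-2n}.
\]
Given its size, $\xi$ is a uniform set. By Lemma~\ref{lem:noise} with $b=1$ and a union bound, all patterns of the first $m^A$ runs are safe, and all have $a\ge\rho$, except with probability $m^{-\omega(1)}$.

\emph{The tester.} Condition on the first $m^A$ samples lying in distinct copies. On $I^+$, what the tester sees is then determined by its coins, the labels of the samples and the lengths of the runs. The labels are uniform and independent of the copies, the start pairs and the edits. A held state arises from its sample by flipping a set of at most $d$ variables, which is determined by what the tester sees.

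So the pattern of a held state is $\xi+\zeta$, where $\xi$ is the final pattern of its run and $\zeta$ is the image of this set under $\pi$. Given the tester's view, the start pair and $|\xi|$, these two sets are independent and uniform of their sizes. Here $b=1-2|\zeta|/m\ge\eta$. If $a\ge\rho$, then $ka^2b^2\ge C_1$. Lemma~\ref{lem:noise} and a union bound over the $m^A$ held states give the hypothesis of Lemma~\ref{lem:hide}.

If $\ell$ is not $\Omega(m\log(\eta^2/\epsilon)/\log m)$, this argument applies along a subsequence and excludes a polynomial budget.
\end{proof}

\section{Distance close to one}\label{app:amplify}

In this appendix $k=1$, so $\Maj(u)=u$. Call $y$ \emph{very good} if it and all its neighbors are good. All but a fraction $(3N+1)\eu^{-N}$ of $Y$ is very good.

\subsection{One operator}

Let $\Omega=Y\times\F_2^n$. Put $\psi_j(y,u)=(y',u)$ if $y$ has a private edge $yy'$ of color $j$, and $\psi_j(y,u)=(y,u+e_j)$ otherwise. Each $\psi_j$ is an involution. By~\eqref{eq:edge}, if $y$ is very good and $|u|\le N/4-1$, then $\phi_j[y,u]=[\psi_j(y,u)]$.

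Let $\sigma$ be a measure on $\Omega$ under which $y$ is uniform and, independently, $u$ is a fixed vector plus independent bits of mean $p$. Let $\sigma'$ be the law of $\psi_j\omega$ for $\omega\sim\sigma$ and a uniform $j$. Fix a set $A$ of at most $2^m72^N$ very good vertices, and define $V_j\colon L^2(\sigma')\to L^2(\sigma)$ by
\[
(V_jg)(y,u)=\one\{y\in A\}\,g(\psi_j(y,u)).
\]

\begin{lemma}[Gap]\label{lem:gap}
We have $\|V_j\|\le1/p$ and $\|n^{-1}\sum_jV_j\|\le\kappa$, where $\kappa=1-\delta/40$.
\end{lemma}

\begin{proof}
Each $\psi_j$ changes the mass of a point under $\sigma$ by a factor between $p$ and $1/p$. So $\sigma'\ge p\sigma$, and $\|V_jg\|_\sigma^2\le\|g\|_\sigma^2/p\le\|g\|_{\sigma'}^2/p^2$.

Let $f$ vanish unless $y\in A$, and let $A'$ consist of $A$ and its neighbors. All vertices of $A'$ are good, and $|A'|<1000^m$. So $A'$ lies in a product of $N$ forests of maximum degree $3$, whose adjacency operator has norm at most $2\sqrt2N$. Fix $u$, and sum over the directed private edges $(y,y')$ with $y'\in A'$. By (G2), with norms taken in $\ell^2(A')$ at this $u$,
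\[
\sum(f(y,u)-g(y',u))^2\ge2.98N(\|f\|^2+\|g\|^2)-4\sqrt2N\|f\|\|g\|\ge N\|f\|^2/10.
\]
Averaging over $u$ and using $N\ge\delta n/2$ gives $\E(f(\omega)-g(\psi_j\omega))^2\ge(\delta/20)\|f\|_\sigma^2$. If $\|f\|_\sigma=\|g\|_{\sigma'}=1$, the left side equals $2-2\langle f,n^{-1}\sum_jV_jg\rangle_\sigma$. This gives the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
\emph{The instance.} Put $\beta=(1-\epsilon)/3$. Choose an integer $w$, and then $\lambda>0$, with
\[
\kappa^w+w\lambda p^{-w}\le\beta^{3/2}.
\]
There is a constant $\Delta$ such that, for all large $n$, some $\Delta$-regular multigraph on $[n]$ has a normalized adjacency matrix $\mathsf G$ with $\|\mathsf G-\mathsf J\|\le\lambda$, where $\mathsf J$ is the averaging matrix~\cite{friedman}. Put $n=\lfloor m/\Delta^{w-1}\rfloor$, and index $n\Delta^{w-1}$ of the variables by the walks $i=(j_1,\dots,j_w)$ in this graph. Such a variable acts on $Z=Z_1^w$ by $(\phi_{j_1},\dots,\phi_{j_w})$. The other $O(1)$ variables act as the identity.

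At the start, the bits of the label are independent with mean $\beta$. Independently, the $w$ components $[y_a,u_a]$ are independent, with $y_a$ uniform among the good vertices and $u_a$ a vector of independent bits of mean $p$, conditioned on $|u_a|\le N/8$. A pattern $\xi$ adds to $u_a$ a vector $\xi^a$, the sum of $e_{j_a}$ over the walks in $\xi$. As $|\xi^a|\le|\xi|$, all patterns of weight at most $N/8$ are safe, with $z(\xi)=([y_a,u_a+\xi^a])_a$. So every start state is locally exact to depth $N/8$. Take $c=\delta/(40\Delta^{w-1})$, so that $cm\le N/16$ for large $m$.

\emph{Products along walks.} For each $a\le w$, let $V_{a,1},\dots,V_{a,n}$ be operators as in Lemma~\ref{lem:gap}, and let $\mathbf V$ be the average of $V_{1,j_1}\otimes\dots\otimes V_{w,j_w}$ over the walks. Let $\mathcal V_a$ be the block-diagonal operator, with blocks indexed by $[n]$, whose block $j$ applies $V_{a,j}$ in tensor factor $a$. With the constant unit vector $\mathbf u\in\R^n$,
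\[
\mathbf V=\mathbf u^*\,\mathcal V_1\mathsf G\,\mathcal V_2\cdots\mathsf G\,\mathcal V_w\,\mathbf u.
\]
Replacing each $\mathsf G$ by $\mathsf J$ changes this by at most $w\lambda p^{-w}$ in norm, and leaves the tensor product of the $w$ averages. So $\|\mathbf V\|\le\beta^{3/2}$.

\emph{The distance.} Let $\ell=o(m)$. With probability $1-o(1)$, a run has length $o(m)$. Fix the flips of such a run, with final pattern $\xi$. Put $\omega_a=(y_a,u_a+\xi^a)$ and $\omega=(\omega_a)_a$. The sample is $(v,[\omega])$, where the label $v$ is independent of $\omega$ and has independent bits, each taking both values with probability at least $\beta$. Up to $o(1)$ in total variation, $\omega$ has a product law $\sigma=\bigotimes_a\sigma_a$ with factors as in Lemma~\ref{lem:gap}. Put $\sigma'=\bigotimes_a\sigma_a'$. With probability $1-o(1)$, all $y_a$ are very good, and then the flip of a walk $i$ leads to $(v+e_i,[\psi_i\omega])$, where $\psi_i=(\psi_{j_1},\dots,\psi_{j_w})$.

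Fix a candidate record. For a piece $C$, put $h_C(\omega)=\Pr_v\{(v,[\omega])\in C\}$ if all pairs in $\omega$ are admissible, and $h_C(\omega)=0$ otherwise. Then $\sum_Ch_C\le1$. Flipping a bit of $v$ changes probabilities by a factor at most $1/\beta$. So, given $\omega$, the sample and its flip both lie in $C$ with probability at most
\[
\min\{h_C(\omega),\,h_C(\psi_i\omega)/\beta\}\le\beta^{-1/2}\sqrt{h_C(\omega)\,h_C(\psi_i\omega)}.
\]
Define $\mathbf V_C$ as above, taking for $A$ in factor $a$ the very good vertices that occur in component $a$ of a state of $C$. There are at most $2^m72^N$ of them. A uniform variable is thus not cut with probability at most
\[
o(1)+\beta^{-1/2}\sum_C\big\langle\sqrt{h_C},\mathbf V_C\sqrt{h_C}\big\rangle_\sigma\le o(1)+\beta\sum_C\sqrt{\sigma(h_C)\,\sigma'(h_C)}\le\beta+o(1),
\]
by the Cauchy--Schwarz inequality. It reads $1$ with probability at most $\beta+|\xi|/m=\beta+o(1)$. When it reads $0$ and is cut, its setter $T_{i,1}$ disagrees with the candidate. Hence $D^\infty_\ell(I^-)\ge1-2\beta-o(1)\ge\epsilon$ for large $m$. At $\ell=0$ this proves part (a).

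\emph{Testers.} If $\ell=o(m/\log m)$, a run has more than $N/16$ edits with probability at most $\eu^{-N/(16(1+\ell))}=m^{-\omega(1)}$. Otherwise all patterns within depth $cm$ of its end have weight at most $N/8$ and are safe. Lemma~\ref{lem:hide}, counting samples, gives part (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}(a)}\label{app:assemble}

\begin{proof}
First let $0<c<1/2$ be given. Put $\eta_0=1-2c$ and $\epsilon^*=\min\{(\eta_0/C_0)^2,\eta_0^4\}$. A tester that certifies at $\epsilon$ also certifies at $\epsilon'=\max\{\epsilon,m^{-1/2}\}$, which is at most $\epsilon^*$ for large $m$. As $\eta\ge\eta_0$, we have $\eta\ge C_0\sqrt{\epsilon'}$ and $\eta^2/\epsilon'\ge\epsilon'^{-1/2}$. Since $\epsilon\ge m^{-O(1)}$, it follows that $\log(\eta^2/\epsilon')=\Theta(\log(2/\epsilon))$. So the necessity in Theorem~\ref{thm:depth}(a) applies at $\epsilon'$.

Now let $\epsilon^*<1$ be given. Let $\epsilon_0$ be the threshold just found for $c=1/4$, and let $c\le1/4$ be a constant from Theorem~\ref{thm:exact} for $\epsilon^*$. For those $m$ with $\epsilon\le\epsilon_0$, the first case applies. For the others, $\ell^*=\Theta(m/\log m)$ and the tester also certifies at $\epsilon^*$, so Theorem~\ref{thm:exact}(b) applies.

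Finally, if $\ell$ is not $\Omega(\ell^*)$, then $\ell=o(\ell^*)$ along a subsequence, so no polynomial budget exists. With part (b), this gives the equivalence in Theorem~\ref{thm:threshold}.
\end{proof}

\end{document}
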